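# Area Law and Resonances for WISPy Dark Matter in Cavities of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A metal cavity converts light bosonic dark matter into photons. Jaeckel and Redondo showed that a very large cube, driven by a uniform field, produces the same power as a dish antenna with the area of its walls. We derive this area law for cavities of arbitrary shape. For piecewise smooth, lossy walls we also derive it for moving dark matter with any velocity density. In the transition region between resonant and broadband behaviour we obtain optimal upper and lower bounds on the high-frequency power, in terms of the length after which a ray emitted normal to the wall again meets it normally. The cube turns out to be exceptional. In non-spherical ellipsoids and in almost all convex polyhedra the resonances disappear at high frequency, without any averaging over the dark matter line. Among analytic cavities of positive curvature they survive exactly for the bodies of constant width.

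## 1 Introduction

Axions, hidden photons and other weakly interacting slim particles (WISPs) are well motivated candidates for dark matter (DM). In the laboratory they act as a weak oscillating electric field. A cavity haloscope [1] uses this field to drive a single mode, and its power is usually written as a volume times a form factor. A dish antenna [2] collects the wave emitted by a conducting surface, and its power is proportional to the area.

Jaeckel and Redondo [3] related the two descriptions. They summed the explicit form factors of a cube of side $D$ over a DM line of width $\delta\omega\gg\pi/D$ and recovered the dish antenna power. Their calculation leaves three questions open.

- Does the area law hold for shapes whose modes are not known?
- Does it survive the motion of the DM? For mass $m$ and speed $v$ the size condition reads $D\gg1/(mv^2)$. This far exceeds the de Broglie wavelength $1/(mv)$, yet the form factors were those of a uniform field.
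- Is averaging over the line needed at all?

Later work gave a sum rule for planar dielectric stacks [4], velocity effects at planar interfaces [5], and general upper bounds on the mass-averaged power in terms of the volume [6]. Area scaling has been found for disordered dielectrics [7], and the spherical shell has recently been solved in detail [8]. These results do not determine the power of a general closed cavity.

For scalar waves without losses there are close mathematical relatives. These are the Kuznecov sum formulae for smooth submanifolds [9] and smooth boundaries [10], and a formula for rough subsets of a manifold without walls [11]. The idea that oscillations come from rays which leave and return normally is due to this literature, see in particular [12]. A related ray expansion is used for the impedance of chaotic microwave cavities [13].

Here we answer the three questions for Maxwell's equations, allowing for edges and wall losses. We use trial fields in variational principles of the type developed in [14], so that no mode has to be computed.

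Sect. 2 sets up the problem and Sect. 3 treats two mirrors. The main results are derived in Sect. 4. We discuss their meaning for searches in Sect. 5 and conclude in Sect. 6.

## 2 Emission from a general wall

Let $\Omega$ be a bounded cavity of volume $V$, with wall $S$ and inward normal $\mathbf n$. The wall is always Lipschitz, which allows edges, corners and rods. We call it *piecewise smooth* if it is also smooth outside a closed set of zero area, the edges.

A hidden photon wave with mixing $\chi$, density $\rho$ and velocity $\mathbf v$ carries the ordinary electric field
$$-\sqrt{2\chi^2\rho}\;\boldsymbol\epsilon\,e^{i\omega(\mathbf v\cdot\mathbf x-t)},\qquad |\boldsymbol\epsilon|=1,\qquad\omega=m/\sqrt{1-v^2}.$$
For axions in a uniform magnetic field $B_0$ one replaces $\chi$ by $g_{a\gamma}B_0/m$ [2].

We include two kinds of loss. The first is a damping rate $\gamma=\omega/2Q$. Holding it fixed corresponds to the scaling $Q\propto\omega$ used in [3]. The second is a surface impedance $\zeta=R+iX$ with $|\zeta|<1$. Either $R>0$ and $\gamma\ge0$, or $\zeta=0$ and $\gamma>0$. Relative corrections of order $v^2$ and $\zeta v$ to the driving amplitude are omitted.

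For a field $w=(\mathbf E,\mathbf B)$ define
$$Lw=(-\nabla\times\mathbf B-i\omega\mathbf E,\ \nabla\times\mathbf E-i\omega\mathbf B),\qquad e=\mathbf E_\parallel|_S,\qquad k=\mathbf B\times\mathbf n|_S .$$
In units of $\sqrt{2\chi^2\rho}$ the emitted field $u$ obeys
$$(L+\gamma)u=0,\qquad e_u+\zeta k_u=f\equiv\boldsymbol\epsilon_\parallel e^{i\omega\mathbf v\cdot\mathbf x}.\tag{2.1}$$
This standard problem has a unique solution, and for $\zeta=0$ the nonzero mode frequencies are discrete (see, e.g., [15]). We write $z=\omega+i\gamma$.

Scalar products are antilinear in the first slot. They are integrals over $\Omega$ for fields and over $S$ for wall values. Integration by parts gives
$$\langle w,L\tilde w\rangle+\langle Lw,\tilde w\rangle=-\langle e,\tilde k\rangle-\langle k,\tilde e\rangle .\tag{2.2}$$
The power delivered by the DM therefore equals the power dissipated,
$$P=\chi^2\rho\,\mathcal A,\qquad\mathcal A={\rm Re}\langle f,k_u\rangle=\gamma\|u\|^2+R\|k_u\|^2 .\tag{2.3}$$
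The area law of [3] is the statement that $\mathcal A$ approaches
$$A_\parallel=\oint_S|\boldsymbol\epsilon_\parallel|^2dA=\oint_S\cos^2\theta\,dA .$$

### 2.1 Bounds from trial fields

Let $w$ be any trial field. In the following formulae a term with vanishing denominator is dropped, and its numerator is then required to vanish.

Applying Eq. (2.2) to $w-u$ and using the Cauchy–Schwarz inequality, we find
$$\gamma\|w-u\|^2+R\|k-k_u\|^2\le\frac{\|(L+\gamma)w\|^2}{\gamma}+\frac{\|e+\zeta k-f\|^2}{R}.\tag{2.4}$$
The choice $w=0$ already shows that, at every frequency,
$$\mathcal A\le A_\parallel/R .\tag{2.5}$$

We also need bounds for trial fields that are far from the solution. Eq. (2.2) with $\tilde w=u$ reads
$$\langle k,f\rangle=\langle(\gamma-L)w,u\rangle+\langle\bar\zeta k-e,k_u\rangle .$$
Take the real part and add $\sigma\mathcal A=\sigma{\rm Re}\langle f,k_u\rangle$, with $\sigma=0$ or $1$. Using $2ab\le a^2+b^2$ and Eq. (2.3),
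$$2{\rm Re}\langle k,f\rangle+2\sigma\mathcal A\le\mathcal A+\frac{\|(\gamma-L)w\|^2}{\gamma}+\frac{\|\sigma f-e-iXk+Rk\|^2}{R}.$$
On expanding the squares, the terms ${\rm Re}\langle e,k\rangle$ cancel by Eq. (2.2). The two values of $\sigma$ give
$$2{\rm Re}\langle f,k\rangle-J_0(w)\le\mathcal A\le J_1(w),\tag{2.6}$$
where
$$J_\sigma(w)=N(w)+R\|k\|^2+\frac{\|\sigma f-e-iXk\|^2}{R},\qquad N(w)=\gamma\|w\|^2+\frac{\|Lw\|^2}{\gamma}.$$

### 2.2 A flat mirror

A plane wave leaving a wall in the direction $\boldsymbol\xi$ has $e=Zk$, with
$$Z=(1-\boldsymbol\xi_\parallel\boldsymbol\xi_\parallel^T)/c,\qquad c=|\boldsymbol\xi\cdot\mathbf n| .$$
An arriving wave has $e=-Zk$. Reflection thus multiplies $e$ by the Fresnel matrix $(\zeta-Z)(\zeta+Z)^{-1}$, which does not increase the amplitude of either polarization.

The wave emitted by DM has $\boldsymbol\xi_\parallel=\mathbf v_\parallel$. If every wall element radiated as an isolated mirror, we would have
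$$\mathcal A_{\rm flat}(\mathbf v)={\rm Re}\oint_S\boldsymbol\epsilon_\parallel^\dagger(\zeta+Z)^{-1}\boldsymbol\epsilon_\parallel\,dA=A_\parallel\left[{\rm Re}\frac1{1+\zeta}+O(v^2)\right].\tag{2.7}$$

## 3 Two mirrors: the range of the response

Consider two parallel mirrors at distance $D$, with $v=0$ and $\gamma>0$. The solution is $E\propto\cos z(x-D/2)$, so each mirror contributes
$$\frac{\mathcal A}{\rm Area}=\cos^2\theta\;{\rm Re}\left(\zeta+\frac{1+\kappa}{1-\kappa}\right)^{-1},\qquad\kappa=e^{izD}.\tag{3.1}$$
As $\omega$ varies, $(1+\kappa)/(1-\kappa)$ runs around the circle with diameter $[t,1/t]$, where $t=\tanh(\gamma D/2)$. Shifting this circle by $\zeta$ and inverting it, we find that the real part in Eq. (3.1) ranges from $Y(1/t)$ to $Y(t)$, with
$$Y(t)=\left(R+t+\frac{X^2}{R+1/t}\right)^{-1}.\tag{3.2}$$
The single-mirror value is $Y(1)={\rm Re}\,(1+\zeta)^{-1}$.

For $\zeta=0$ we have $Y(t)=1/t$, and the peaks occur at odd numbers of half wavelengths. For $\gamma D\ll1$ the two mirrors then give $4\cos^2\theta/(\gamma D)$. This is the resonant power of [3] for mirrors of power transmissivity $2\gamma D$.

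## 4 Power produced in a large cavity of any shape

### 4.1 Summing over modes

We begin with the model of [3], which has $\zeta=0$ and a uniform drive. Let $\omega_j>0$ be the mode frequencies and
$$\mathcal G_j=\frac{|\int\mathbf E_j^*\cdot\boldsymbol\epsilon|^2}{V\int|\mathbf E_j|^2}$$
the form factors. The field $u-(\boldsymbol\epsilon,0)$ obeys the conducting boundary condition. Expanding it in eigenvectors with frequencies $\lambda=0,\pm\omega_j$ shows that each coefficient of $u$ is $\lambda/(\lambda-z)$ times that of $(\boldsymbol\epsilon,0)$. Hence
$$\mathcal A(z)=\int\frac{\gamma\,d\mu(\lambda)}{|\lambda-z|^2},\qquad\mu=\frac12\sum_j\omega_j^2V\mathcal G_j\,(\delta_{\omega_j}+\delta_{-\omega_j}).\tag{4.1}$$

We evaluate $\mathcal A(m\hat z)$ for $m\to\infty$, at any fixed $\hat z$ in the upper half plane. Let $d(\mathbf x)$ be the distance to the wall and $\boldsymbol\nu$ a smooth real vector field. Take
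$$w=\big(\boldsymbol\epsilon-(\boldsymbol\epsilon\cdot\boldsymbol\nu)\nabla d,\ \ \boldsymbol\nu\times\boldsymbol\epsilon\big)\,e^{izd}.\tag{4.2}$$
This satisfies the boundary condition exactly, because $e^{izd}\nabla d$ is the gradient of a function that vanishes on $S$. Using $|\nabla d|=1$ and $\nabla\times\nabla d=0$, one finds that the terms proportional to $z$ in $(L+\gamma)w$ are affine in $\boldsymbol\nu$ and vanish for $\boldsymbol\nu=\nabla d$. Thus
$$|(L+\gamma)w|\le C\big(|z|\,|\nabla d-\boldsymbol\nu|+|\nabla\boldsymbol\nu|\big)e^{-\gamma d}.\tag{4.3}$$

For any continuous function $H$, as $\gamma\to\infty$,
$$2\gamma\int_\Omega H(\mathbf x,\nabla d)\,e^{-2\gamma d}\longrightarrow\oint_SH(\mathbf x,\mathbf n)\,dA.\tag{4.4}$$
To see this, write the wall locally as a graph over $(x_1,x_2)$ and set $\mathbf x=\mathbf y+(r/\gamma)\hat{\mathbf x}_3$ with $\mathbf y\in S$. At almost every $\mathbf y$ there is a tangent plane. There $\gamma d\to rn_3$, and $\nabla d$, which points away from the nearest wall point, tends to $\mathbf n$. The Lipschitz condition gives $\gamma d\ge r/C$. Dominated convergence and $dA=dx_1dx_2/n_3$ now give Eq. (4.4).

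It follows that
$$\limsup\frac{\|(L+\gamma)w\|^2}{\gamma}\le C_{\hat z}\oint|\mathbf n-\boldsymbol\nu|^2,\qquad\gamma\|w\|^2\to\frac12\oint\big(|\boldsymbol\epsilon-(\boldsymbol\epsilon\cdot\boldsymbol\nu)\mathbf n|^2+|\boldsymbol\nu\times\boldsymbol\epsilon|^2\big).$$
Now let $\boldsymbol\nu\to\mathbf n$ in $L^2(S)$. Eq. (2.4) yields $\mathcal A(m\hat z)\to A_\parallel$.

By Eq. (4.1), $\mathcal A(m\hat z)$ is the Poisson integral of the rescaled measure $\mu_m(I)=\mu(mI)/m$. Taking $\hat z=i$ shows that the measures $\mu_m/(1+\lambda^2)$ have bounded mass. Any weak limit of them on $\mathbb R\cup\{\infty\}$ represents the constant harmonic function $A_\parallel$. This (Herglotz) representation is unique, so $\mu_m\to(A_\parallel/\pi)\,d\lambda$, with no mass at infinity. Therefore:

**Result 1.** *For every perfectly conducting Lipschitz cavity, and every piecewise continuous $h$ with $(1+\lambda^2)h(\lambda)$ bounded,*
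$$\lim_{m\to\infty}\frac{\pi}{2m}\sum_j\omega_j^2V\mathcal G_j\,h(\omega_j/m)=A_\parallel\int_0^\infty h\,d\lambda .\tag{4.5}$$
*In particular, $\sum_{\omega_j>m}\mathcal G_j\simeq2A_\parallel/(\pi mV)$.*

If $h$ is the DM line shape, the left side of Eq. (4.5) is the sum evaluated for the cube in [3].

### 4.2 Waves along rays

From now on the wall is piecewise smooth, and $\gamma$ and $\zeta$ are fixed as the frequency grows.

A ray starts at $\mathbf y\in S$ with $\boldsymbol\xi_\parallel=\mathbf v_\parallel$ and is reflected specularly. Let $s$ be its path length, $c_0$ the cosine at launch, and $c_j$ the cosine at the $j$th reflection. The ray is *regular* up to $s$ if it has had finitely many reflections, none of them grazing or at an edge.

Rays may focus, even on the wall. We therefore use geometrical optics in the form valid through caustics, Maslov's canonical operator [16]. For a compact family of regular straight legs it assigns a wave $Kb$ to each smooth amplitude $b(\mathbf y,s)$. Away from caustics this is the usual ray field with phase $\omega(\mathbf v\cdot\mathbf y+s)$. We use the following standard properties, which hold as $\omega\to\infty$, locally uniformly in $\mathbf v$.

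1. In the volume, $\|Kb\|^2\to\int|b|^2c_0\,dA(\mathbf y)\,ds$. On a wall crossed with cosine $c$, the squared norm tends to $\int|b|^2(c_0/c)\,dA(\mathbf y)$.
2. We have $\nabla Kb=i\omega K(\boldsymbol\xi b)+O(1)$ and $(\Delta+\omega^2)Kb=2i\omega K(\partial_sb)+O(1)$. The remainders have expansions in waves of the same type.
3. The restriction to the wall is a wave of the same type in the variables $(\mathbf x,\boldsymbol\xi_\parallel)$. Arriving and reflected legs can therefore be matched by the plane wave rules, up to $O(1/\omega)$.
4. Waves with no common point in phase space are asymptotically orthogonal. The phase space variables are $(\mathbf x,\boldsymbol\xi)$ in the volume and $(\mathbf x,\boldsymbol\xi_\parallel)$ on the wall. Parameters that are integrated over count as further coordinates, with the derivatives of the phase as their momenta.

Let $g$ be a smooth tangential field supported away from the edges. Let $\mathbf a\perp\boldsymbol\xi$ have $\mathbf a_\parallel=g$ at launch, be constant on each leg, and obey the Fresnel law at reflections. Then $|\mathbf a|$ never increases. Choose a real envelope $\varphi(\mathbf y,s)$, with compact support on the regular part of the rays and $\varphi=1$ at launch.

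For each leg set $\boldsymbol\Pi=K(\varphi\mathbf a)$, cut off just outside the cavity, and
$$w^0=\left(\frac{\nabla\times\nabla\times\boldsymbol\Pi}{\omega^2},\frac{\nabla\times\boldsymbol\Pi}{i\omega}\right),\qquad w=w^0+\frac{Lw^0}{2i\omega}.$$
Property 2 gives $Lw^0=O(1)$. Since $w^0$ is divergence free, $Lw=(\Delta+\omega^2)w^0/(2i\omega)$. Summing over legs we obtain a *beam* with
$$w=K[\varphi\,(\mathbf a,\boldsymbol\xi\times\mathbf a)]+O(\omega^{-1}),\qquad Lw=K[\partial_s\varphi\,(\mathbf a,\boldsymbol\xi\times\mathbf a)]+O(\omega^{-1}).\tag{4.6}$$
Its wall values consist of a launch part $(g,Z^{-1}g)e^{i\omega\mathbf v\cdot\mathbf x}$ and a reflection part $(e',k')$. If $\varphi$ is continuous at reflections, then $e'+\zeta k'=O(1/\omega)$.

If $\varphi\propto e^{-\gamma s}$ on each leg, the beam can be made an exact solution in $\Omega$. Lower-order amplitudes, found by integrating along $s$, reduce $(\Delta+z^2)\boldsymbol\Pi$ to an arbitrarily high power of $1/\omega$ near $\bar\Omega$. The remainder is removed with the free Green function, at a negligible cost. Then $(z^{-2}\nabla\times\nabla\times\boldsymbol\Pi,\ (iz)^{-1}\nabla\times\boldsymbol\Pi)$ is annihilated by $L+\gamma$ and has the same leading amplitude.

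### 4.3 Between resonance and the area law

Follow the ray emitted normally from $\mathbf y$. Define its *echo length* $\ell(\mathbf y)$ as the first $s>0$ at which it meets the wall normally or ceases to be regular. If neither happens, set $\ell=\infty$. Regular oblique reflections are stable under small changes of $\mathbf y$, so $\ell$ is positive and lower semicontinuous away from the edges.

Take $\gamma>0$, and let $\omega\to\infty$ and $v\to0$ with no relation between the two. Choose a smooth envelope supported in $s<\ell(\mathbf y)/2$. Let $w_+$ be the beam with data $(g_+,\mathbf v)$. Let $w_-$ be the time reverse, $(\mathbf E,\mathbf B)\to(\mathbf E^*,-\mathbf B^*)$, of the beam with data $(g_-^*,-\mathbf v)$. Time reversal preserves $N$. The launch part of $w=w_++w_-$ is
$$(\alpha,\beta)\,e^{i\omega\mathbf v\cdot\mathbf x}+o(1),\qquad\alpha=g_++g_-,\quad\beta=g_+-g_- ,$$
and the reflection parts obey $e'_\pm+iXk'_\pm=\mp Rk'_\pm+o(1)$.

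The restriction $s<\ell/2$ removes all other interference. At $v=0$ we have three facts.

- Two different pairs $(\mathbf y,s)$ and $(\mathbf y',s')$ cannot give the same point in phase space. Otherwise the longer ray would already have met the wall normally.
- They cannot give mutually reversed points, in the volume or at a reflection. Otherwise each ray would meet the wall normally after the length $s+s'$, although $s+s'<[\ell(\mathbf y)+\ell(\mathbf y')]/2$.
- All reflections have $\boldsymbol\xi_\parallel\ne0$, so the reflection parts are orthogonal to the launch parts and to $f$.

By compactness these orthogonality relations persist for small $v$. Hence
$$J_\sigma(w)=\sum_\pm\big[N(w_\pm)+2R\|k_\pm'\|^2\big]+R\|\beta\|^2+\frac{\|\sigma\boldsymbol\epsilon_\parallel-\alpha-iX\beta\|^2}{R}+o(1).$$
Eq. (2.2) gives
$$N(w_+)=\gamma^{-1}\|(L+\gamma)w_+\|^2+2\|g_+\|^2-2R\|k_+'\|^2+o(1).$$
By Eq. (4.6) the first term is at most $2\gamma^{-1}\int|g_+|^2(\partial_s\varphi+\gamma\varphi)^2\,dA\,ds+o(1)$. Since $\int2\varphi\,\partial_s\varphi\,ds=-1$, we obtain for both signs
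$$N(w_\pm)+2R\|k_\pm'\|^2\le2\oint I\,|g_\pm|^2dA+o(1),\qquad I(\mathbf y)=\int\left[\gamma\varphi^2+\frac{(\partial_s\varphi)^2}{\gamma}\right]ds .$$
Altogether,
$$\limsup J_\sigma\le\oint\left[I\,(|\alpha|^2+|\beta|^2)+R|\beta|^2+\frac{|\sigma\boldsymbol\epsilon_\parallel-\alpha-iX\beta|^2}{R}\right]dA,\tag{4.7}$$
while $\langle f,k\rangle\to\langle\boldsymbol\epsilon_\parallel,\beta\rangle$.

We can now optimize at each point of the wall. The envelope $\sinh\gamma(s_0-s)/\sinh\gamma s_0$ on $[0,s_0]$ has $I=\coth\gamma s_0$. By lower semicontinuity there are smooth functions $s_0(\mathbf y)$ increasing to $\ell(\mathbf y)/2$. Smoothing the corresponding envelopes, we make $I$ tend to $\coth(\gamma\ell/2)$, boundedly on compact sets away from the edges.

For $\sigma=1$ the minimum of the integrand in Eq. (4.7) over $\alpha,\beta$ is $\cos^2\theta\,Y(1/I)$. For $\sigma=0$ the maximum of $2{\rm Re}\,\boldsymbol\epsilon_\parallel^\dagger\beta$ minus the integrand is $\cos^2\theta\,Y(I)$.

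If $R>0$, the optimal $\alpha,\beta$ can be approximated by smooth fields vanishing near the edges, since setting them to zero on an area $\Delta A$ costs at most $\Delta A/R$. If $\zeta=0$ and the wall is smooth, we take $\alpha=\sigma\boldsymbol\epsilon_\parallel$. The remaining $O(1/\omega)$ error in the boundary condition is cancelled by a field in a layer of thickness $1/\omega$, which has $N=O(1/\omega)$. Eq. (2.6) then gives:

**Result 2.** *Let $\gamma>0$, and let the wall be piecewise smooth with $R>0$, or smooth with $\zeta=0$. As $\omega\to\infty$ and $v\to0$,*
$$\oint_S\cos^2\theta\;Y\!\left(\coth\frac{\gamma\ell}{2}\right)dA-o(1)\ \le\ \frac{P}{\chi^2\rho}\ \le\ \oint_S\cos^2\theta\;Y\!\left(\tanh\frac{\gamma\ell}{2}\right)dA+o(1).\tag{4.8}$$

The power thus lies in the range it would have if each wall element belonged to a two-mirror resonator of length $\ell$. For a perfect conductor the weights are $\tanh(\gamma\ell/2)$ on the left and $\coth(\gamma\ell/2)$ on the right. No assumption on the ray dynamics has been made.

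### 4.4 Moving dark matter and cavities without echoes

Now let $R>0$. We allow $\gamma=0$, so that the walls may be the only source of loss. We treat two limits together.

**(a)** We take $\omega\to\infty$ and $v\to0$ in a cavity with $\ell=\infty$ almost everywhere. Here an *echo* is a reflection at normal incidence.

**(b)** We take $m\to\infty$ in any piecewise smooth cavity, and average over a fixed probability density $F(\mathbf v)$. The polarization may depend smoothly on $\mathbf v$. Here an *echo* is a reflection at a point $\mathbf x$ with
$$\mathbf x=\mathbf y+\mathbf v s .\tag{4.9}$$
This means that the photon meets the DM particle again at the wall.

In both cases we need two facts. First, almost every ray is regular for all $s$ and has no echo. Second, before an echo occurs, the wall values at different reflections are asymptotically orthogonal to each other and to $f$. In case (a) the first fact is the hypothesis, and the second follows as in Sect. 4.3.

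In case (b) both $\mathcal A$ and $\mathcal A_{\rm flat}$ are at most $A_\parallel/R$. We may therefore assume that $F$ is smooth with compact support in $v<1$. All wall norms now include the integral over $F\,d^3v$.

The billiard map preserves the finite measure $dA\,d^2\xi_\parallel$. Rays that graze or hit an edge form a null set, and by Poincaré recurrence almost every other ray has infinite length [17]. A ray depends only on $\mathbf y$ and $\mathbf v_\parallel$. For a given ray, each reflection satisfies Eq. (4.9) for at most one value of $\mathbf v\cdot\mathbf n$. By Fubini's theorem, echoes occur only for a null set of $(\mathbf y,\mathbf v)$. This is the first fact.

For the second, put $\Gamma=\omega/m$ and $\mathbf q=\Gamma\mathbf v$, so that $d\Gamma=\mathbf v\cdot d\mathbf q$. The phase of the beam is $m\Psi$ with $\Psi=\mathbf q\cdot\mathbf y+\Gamma s$. The variation of the path length is $ds=\boldsymbol\xi\cdot d\mathbf x-\mathbf v\cdot d\mathbf y$, and therefore
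$$d\Psi=\Gamma\boldsymbol\xi\cdot d\mathbf x+(\mathbf y+\mathbf vs)\cdot d\mathbf q .$$
The momentum conjugate to $\mathbf q$ is $\mathbf y+\mathbf vs$ for the beam and $\mathbf x$ for $f$. They agree only at an echo. Suppose next that two reflections with $s>s'$ have the same $\mathbf v$, $\mathbf x$, $\boldsymbol\xi_\parallel$ and conjugate momentum. Then the ray from $\mathbf y$ is reflected at $\mathbf y'=\mathbf y+\mathbf v(s-s')$ after the length $s-s'$, which is again an echo. Property 4 gives the second fact.

We now build an approximate solution by switching the beam off slowly. Let $\tau_j=c_1+\dots+c_j$, with $\tau_0=0$. The direction of a ray changes by $2c_j$ at the $j$th reflection. If $\tau_j$ stayed bounded, the direction would converge, and a ray of infinite length would leave the cavity. So $\tau_j\to\infty$ for almost every ray.

Fix a smooth function $\psi$ with $\psi(0)=1$ that vanishes on $[1,\infty)$, and a small $\eta>0$. After the $j$th reflection use the envelope
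$$\varphi=e^{-\gamma s}\,\psi(\eta\tau_j).$$
The rays that are regular and echo-free until $\tau_j>1/\eta$ form an open set of full measure. Let $0\le\vartheta\le1$ be a smooth cutoff with compact support in this set, and take $g=\vartheta Z(\zeta+Z)^{-1}\boldsymbol\epsilon_\parallel$.

The resulting beam has finitely many legs and solves $(L+\gamma)w=0$ exactly. Its launch part has $e+\zeta k=\vartheta f$. At the $j$th reflection the envelope jumps by $O(\eta c_j)$. By property 1 and orthogonality,
$$\limsup\|e'+\zeta k'\|^2\le C\sup_{\rm rays}\sum_{j:\,\tau_{j-1}\le1/\eta}\frac{(\eta c_j)^2}{c_j}\le C\eta^2\left(\frac1\eta+1\right),$$
with $C$ independent of $\eta$ and $\vartheta$. Eq. (2.4) now gives
$$R\,\|k-k_u\|\le C\sqrt\eta+\|(1-\vartheta)f\|+o(1).$$
Only the launch part contributes to the limit of ${\rm Re}\langle f,k\rangle$, and it gives Eq. (2.7) weighted with $\vartheta$. Letting $\vartheta\to1$ and then $\eta\to0$, we conclude:

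**Result 3.** *Let the wall be piecewise smooth, with $R>0$ and $\gamma\ge0$.*

*(a) If $\ell=\infty$ almost everywhere, then $P\to\chi^2\rho\,A_\parallel\,{\rm Re}\,(1+\zeta)^{-1}$ as $\omega\to\infty$ and $v\to0$. No averaging is needed.*

*(b) For every shape and every velocity density $F$,*
$$\lim_{m\to\infty}\int P\,F(\mathbf v)\,d^3v=\chi^2\rho\int\mathcal A_{\rm flat}(\mathbf v)\,F(\mathbf v)\,d^3v .\tag{4.10}$$

Part (b) keeps the spatial variation of the DM field and its correlation with the frequency. It thereby removes the uniform-field assumption, also for the cube.

### 4.5 Which shapes resonate?

**Cubes, spheres and bodies of constant width.** Take $v=0$ and $\gamma>0$. Consider a cube of side $D$ with $R>0$, or a smooth body of positive curvature and constant width $D$. Almost every normal ray is then a chord of length $D$ that is normal at both ends.

One transit multiplies the tangential field by $\kappa U$, with $\kappa=e^{izD}$. The unitary operator $U$ moves the field to the other end of the chord and includes the square root of the area Jacobian. For the curved bodies it also includes a factor $-1$ from the two focal lines on the chord. In either case $U^2=1$.

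We sum the bounces and cut off the beam after a length $T$. By Eq. (2.4) the error is $O(e^{-\gamma T})+o(1)$, so
$$\mathcal A={\rm Re}\left\langle f,\left(\zeta+\frac{1+\kappa U}{1-\kappa U}\right)^{-1}f\right\rangle+o(1).\tag{4.11}$$
For the cube $Uf=f$, and for the sphere $Uf=-f$. By Sect. 3, *both shapes attain both bounds in Eq. (4.8)* along suitable sequences of frequencies.

For a general body of constant width, split $f$ into its components with $U=\pm1$ and tune the larger one to its peak. With $t=\tanh(\gamma D/2)$ this gives
$$\limsup\frac{\mathcal A}{A_\parallel}\ge\frac{Y(t)+Y(1/t)}2=\frac{R+\coth\gamma D}{1+|\zeta|^2+2R\coth\gamma D}>Y(1),$$
where the last step uses $|\zeta|<1$. The resonances persist.

**Other analytic convex cavities.** Let the wall be real analytic with positive curvature. No chord grazes it. The chord lengths are comparable to the cosines $c_j$, and Taylor expansion along a chord gives $c_{j+1}-c_j=O(c_j^2)$. If $\sum c_j$ were finite, $\prod c_{j+1}/c_j$ would have a nonzero limit, contradicting $c_j\to0$. Every ray is therefore regular for all $s$ (this is Halpern's argument [18]).

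We now use analyticity in the same way as [19]. The points $\mathbf y$ whose $j$th reflection is normal form the zero set of an analytic function. This set has zero area or is all of $S$. In the second case the length of the first $j$ chords has vanishing variation, so it is independent of $\mathbf y$. The largest and smallest widths of a convex body are both realized by chords normal at both ends. Along these two chords the length is $j$ times the respective width, so the two widths must be equal. Otherwise $\ell=\infty$ almost everywhere. Therefore:

*For any fixed $\gamma>0$, an analytic cavity of positive curvature obeys the high-frequency area law without averaging if and only if it is not of constant width.*

This includes every ellipsoid other than the sphere.

**Convex polyhedra.** Let $r_i$ be the linear reflection associated with face $i$. Suppose a normal ray from face $i$ visits faces $j_1,\dots,j_p$ and then meets face $j$ normally. Then
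$$r_{j_p}\cdots r_{j_1}\,r_i\,r_{j_1}\cdots r_{j_p}\,r_j=1 .$$
This word has even length and no equal neighbours, and it gives the same relation between the half-turns $-r_i$.

The group $SO(3)$ contains $\mathbb Z_2*\mathbb Z_3$ [20], and hence the free product of any finite number of copies of $\mathbb Z_2$. So there are normals for which no such relation holds. Each of the countably many relations thus restricts the face normals to a proper analytic subset, which has measure zero.

Rays with a common itinerary are parallel, so those that hit an edge have zero area. Reflections cannot accumulate in a convex polyhedron [21]. Hence, *for almost every choice of face normals, $\ell=\infty$ almost everywhere*, and Result 3(a) applies. An arbitrarily small generic tilt of the faces of a cube is enough.

## 5 Which cavity for a broadband search?

Consider perfectly conducting walls, a uniform drive and a fixed $\gamma$. Averaging Eq. (4.1) over $m<\omega<2m$ and using Result 1 gives $A_\parallel$ for every shape. No such cavity can therefore exceed the dish antenna power by a fixed factor at all large masses.

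The shape does decide how the power is distributed in mass. For $\gamma D\ll1$ a sphere swings between about $2/(\gamma D)$ and $\gamma D/2$ times the dish value. A non-spherical ellipsoid tends to the dish value at every mass. At equal $A_\parallel$ it improves the worst case by the factor $\coth(\gamma D/2)$, and by the previous paragraph no shape does better.

For a resonant search the conclusion is the opposite. Eq. (4.1) gives $\omega_j^2V\mathcal G_j\le2\gamma\,\mathcal A(\omega_j+i\gamma)$. Using Result 2 and then letting $\gamma\to0$, we find for any smooth wall
$$\limsup_{j\to\infty}\ \omega_j^2V\mathcal G_j\le4\oint_S\frac{\cos^2\theta}{\ell}\,dA .\tag{5.1}$$
The two-mirror form factors $8\cos^2\theta/(\pi n)^2$ of [3] give exactly this constant. High modes with $\mathcal G_j\propto\omega_j^{-2}$ require a finite echo length on a positive fraction of the wall.

Results 1–3 are limits, and we have not derived their rates of convergence. We expect the onset of Result 3(a) to move to higher frequencies as the losses decrease or the shape approaches a resonant one. The results also concern the total power. Collecting it in a small detector remains a separate problem, as discussed in [3].

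## 6 Conclusions

The agreement between mode sums and surface emission holds for every Lipschitz cavity. For piecewise smooth, lossy walls it also holds for moving DM with any velocity density, because a photon and the DM particle that produced it almost never meet again at the wall.

Before the line width washes out the resonances, the high-frequency power lies between the two surface integrals of Eq. (4.8). The cube and the sphere attain these bounds. In non-spherical ellipsoids and generic convex polyhedra the two bounds coincide, so these cavities act as dish antennas even for monochromatic DM.
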